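# One identity for the dualities of Giardinà, Kurchan, Redig and Vafayi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giardinà, Kurchan, Redig and Vafayi [1] proved dualities for partial exclusion, inclusion, Brownian energy and KMP processes, with absorbing duals when reservoirs are present. They traced these dualities to hidden $SU(2)$ and $SU(1,1)$ symmetries. We give a short self-contained proof. The generators of the first three models, reservoirs included, are sums over directed edges of one operator, $(A_iX_j-A_jX_i)\partial_i$. Applying it to a monomial proves all their dualities at once. For KMP, a Beta integral replaces this step. A positivity argument then passes from generators to processes on any countable graph, with no growth condition. The hidden symmetry follows by taking the adjoint of an evident one.

## 1. Background and contribution

The main result of [1] has three parts.

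* **Dualities**, with and without reservoirs: Theorems 4.2(b), 4.5, 4.6, 6.2, 6.6, 6.7(3) and 6.8, and §§3.3–3.5. These are all cases of Theorem 1 below.
* **Hidden symmetries** of the same models. This is Theorem 2.
* **A matrix correspondence** between symmetries and duality functions: Theorems 2.6 and 2.10. This is Proposition 3.

The results of [1] on lumping, invariant measures and scaling limits are neither used nor reproved.

### Earlier proofs

Several cases predate [1]; see [2, 3, 4, 13]. In [1], each family has its own proof.

* Partial exclusion is obtained by lumping ordinary exclusion on a ladder graph and quoting its self-duality. The boundary needs a further binomial computation.
* The energy process is treated by intertwining two representations of $su(1,1)$. The boundary is left to a separate computation.
* KMP is reached through two ergodic lemmas and a long-time limit.

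The shortest alternatives I know are these.

* Redig and Sau [7] transfer dualities between closed particle systems and diffusions by a generating-function intertwining.
* Carinci, Giardinà and Redig [8] derive self-duality from a reversible measure and commutation with particle removal.
* In [6] the bulk duality is quoted and the boundary terms are computed. General graphs are treated in [9].
* Ohkubo [5] treats the diffusions with boson operators and $su(1,1)$, and regards a reservoir temperature as a creation operator at an extra site. He does not treat exclusion.
* For KMP, see [2, 6] and the reversibility proof in [10, Appendix B].

An identity between generators must still be turned into one between processes. The standard criteria ask for domination [12, §4.4], or for boundedness and domain conditions [11, Proposition 1.2]. This step is not carried out in [1] for its unbounded duality functions.

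### What is new

The contribution is the proof, which makes two simplifications.

1. One calculation, equation (7), covers particles and diffusions, attraction and exclusion, bulk and boundary. It uses no Lie algebra, ladder graph, generating function or reversible measure, and there is no separate boundary case.
2. Positivity replaces the domination and domain conditions. The only remaining hypothesis is Dynkin's formula, which is also necessary for the conclusion.

The ingredients are classical. Treating falling factorials as monomials is finite operator calculus [14], and is the operator form of the intertwining in [7]. The extra site follows [5]. The Beta integral is the classical KMP calculation. The positivity lemma uses the standard proof of Bernstein's theorem on absolutely monotone functions [15, Chapter IV].

I claim no simplification of the matrix correspondence, whose proof in [1] is already one line. Direct substitution in the bulk energy generator alone is also already short. The gain is that a calculation of that size now proves the particle and reservoir theorems too.

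## 2. The duality theorem

Let $S$ be countable. Attach to each $i\in S$ a *sink* $i^*$ and a value $\theta_i\ge0$. Fix rates $c_{ij}=c_{ji}\ge0$ for distinct $i,j\in S$, and rates $c_{ii^*}\ge0$, with
$$\sup_{i\in S}\Big(c_{ii^*}+\sum_{j\in S\setminus\{i\}}c_{ij}\Big)<\infty .$$
A site without a reservoir has $c_{ii^*}=0$. Fix $\alpha>0$ and a real number $\sigma$. Write $e_i$ for a unit vector and $x^{ij}=x-e_i+e_j$. We consider generators
$$L=\sum_{\{i,j\}\subset S}c_{ij}L_{ij}+\sum_{i\in S}c_{ii^*}L_i$$
of three kinds.

**Energy model.** Here $\sigma\ge0$, $x\in[0,\infty)^S$, and
$$
\begin{aligned}
L_{ij}&=\sigma x_ix_j(\partial_i-\partial_j)^2-\alpha(x_i-x_j)(\partial_i-\partial_j),\\
L_i&=\theta_i(\alpha\partial_i+\sigma x_i\partial_i^2)-x_i\partial_i .
\end{aligned}\tag{1}
$$

**Particle model.** Here $x\in\{0,1,2,\dots\}^S$. Under $L_{ij}$, a particle jumps from $i$ to $j$ at rate $x_i(\alpha+\sigma x_j)$, and symmetrically from $j$ to $i$. Under $L_i$, a particle is born at $i$ at rate $\theta_i(\alpha+\sigma x_i)$, and one dies at rate $(1+\sigma\theta_i)x_i$. Either $\sigma\ge0$, or we are in the *exclusion case*: $\sigma=-1$, $\alpha$ is an integer, $x_i\le\alpha$ and $\theta_i\le1$.

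**KMP model.** Take the energy model with $\sigma>0$, but put $L_{ij}=T_{ij}-I$. The Markov kernel $T_{ij}$ draws $U\sim\mathrm{Beta}(\alpha/\sigma,\alpha/\sigma)$ and gives the fractions $U$ and $1-U$ of $x_i+x_j$ to $i$ and $j$.

**The dual chain.** Its states $\xi$ are finite particle configurations on the sites and sinks. In the exclusion case we require $\xi_i\le\alpha$ for $i\in S$. Put
$$a_i(k)=\alpha+\sigma k\quad(i\in S),\qquad a_{i^*}(k)=1 .$$
For $i\in S$, and $j$ another site or the sink $i^*$, the chain jumps
$$\xi\to\xi^{ij}\quad\text{at rate}\quad c_{ij}\,\xi_i\,a_j(\xi_j).$$
Particles in sinks never move.

For KMP, the jumps within $S$ are replaced as follows. At rate $c_{ij}$, the edge $\{i,j\}$ draws $U$ and places each of its $\xi_i+\xi_j$ particles independently at $i$ with probability $U$, and otherwise at $j$.

In all cases we call the dual generator $\hat L$.

**The duality function.** Let $p_k(x)=x(x-1)\cdots(x-k+1)$ in the particle model, and $p_k(x)=x^k$ in the other two. Put $w(k)=\prod_{q=0}^{k-1}(\alpha+\sigma q)$ and
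$$P_\xi(x)=\prod_{i\in S}p_{\xi_i}(x_i)\,\theta_i^{\xi_{i^*}},\qquad W(\xi)=\prod_{i\in S}w(\xi_i),\qquad D(x,\xi)=D_\xi(x)=\frac{P_\xi(x)}{W(\xi)} .$$
Note that $D\ge0$ on the state space.

We say that a measurable process $x(t)$, started at $x$, *has generator $L$* if Dynkin's formula
$$\mathbb E f(x(t))=f(x)+\int_0^t\mathbb E\,Lf(x(s))\,ds\qquad(t\ge0)\tag{2}$$
holds for every polynomial $f$ in finitely many coordinates, with all terms absolutely convergent. Section 6 checks this for the usual constructions and lists the parameters used in [1].

**Theorem 1.** *In each of the three models, $LD=\hat LD$. Every process with generator $L$ satisfies*
$$\mathbb E_x\,D(x(t),\xi)=\hat{\mathbb E}_\xi\,D(x,\xi(t))<\infty\qquad\text{for all }t\ge0\text{ and all }\xi.\tag{3}$$
*Conversely, (3) implies (2).*

## 3. Proof of Theorem 1

### Step 1. One formula for the generators

We define two operators on polynomials in one variable. In the energy model, $X$ is multiplication by $x$ and $\partial$ is the derivative. In the particle model,
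$$Xf(x)=xf(x-1),\qquad \partial f(x)=f(x+1)-f(x).$$
In both cases
$$Xp_k=p_{k+1},\qquad \partial p_k=k\,p_{k-1}.\tag{4}$$
A subscript indicates the coordinate acted on. Operators at different sites commute.

*The particle generator is (1), with $x_i$ read as $X_i$.* Indeed, the definitions give
$$
\begin{aligned}
X_i(\partial_j-\partial_i)f&=x_i\,[f(x^{ij})-f(x)],\\
X_iX_j(\partial_i-\partial_j)^2f&=x_ix_j\,[f(x^{ij})+f(x^{ji})-2f(x)],\\
-X_i\partial_if&=x_i\,[f(x-e_i)-f(x)],\\
X_i\partial_i^2f&=x_i\,[f(x+e_i)+f(x-e_i)-2f(x)],
\end{aligned}
$$
and inserting these in (1) gives the stated rates.

At a site put $A_i=\alpha+\sigma X_i\partial_i$. At a sink put $A_{i^*}=1$ and $X_{i^*}=\theta_i$. For each directed edge $i\to j$, including $j=i^*$, define
$$G_{ij}=(A_iX_j-A_jX_i)\,\partial_i .\tag{5}$$
For $j\in S$, the bracket equals $\sigma X_iX_j(\partial_i-\partial_j)-\alpha(X_i-X_j)$. So in both models (1) says
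$$L_{ij}=G_{ij}+G_{ji},\qquad L_i=G_{ii^*}.\tag{6}$$

### Step 2. The calculation

By (4), $X_jP_\xi=P_{\xi+e_j}$ and $A_jP_\xi=a_j(\xi_j)P_\xi$, at sites and sinks alike. Also $\partial_iP_\xi=\xi_iP_{\xi-e_i}$. Hence
$$G_{ij}P_\xi=\xi_i\big[a_i(\xi_i-1)\,P_{\xi^{ij}}-a_j(\xi_j)\,P_\xi\big].$$
Divide by $W(\xi)$, and use $W(\xi^{ij})=W(\xi)\,a_j(\xi_j)/a_i(\xi_i-1)$:
$$\boxed{\,G_{ij}D_\xi=\xi_i\,a_j(\xi_j)\,\big(D_{\xi^{ij}}-D_\xi\big).\,}\tag{7}$$

If $\xi^{ij}$ is not a dual state, its rate is zero, and the left side vanishes too. This is clear when $\xi_i=0$. The other possibility is a full site, $\xi_j=\alpha$, in the exclusion case. Then $a_j(\xi_j)=0$, and $P_{\xi^{ij}}$ contains the factor $p_{\alpha+1}(x_j)$, which vanishes on the state space.

By (6) and (7), $LD=\hat LD$ term by term in the energy and particle models.

For a KMP edge, the Beta integral gives
$$\mathbb E\,U^k(1-U)^l=\kappa_{k+l}\,w(k)\,w(l),\qquad \kappa_n=\prod_{q=0}^{n-1}(2\alpha+\sigma q)^{-1}.$$
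Let $n=\xi_i+\xi_j$, and omit the factors of $D$ away from $i,j$. Averaging $D$ over the energy update gives the left side of
$$\kappa_n(x_i+x_j)^n=\sum_{k=0}^n\binom nk\kappa_n\,x_i^kx_j^{n-k},\tag{8}$$
and averaging it over the dual update gives the right side. So $LD=\hat LD$ here too.

### Step 3. From generators to processes

**Lemma.** *Let $M$ be a nonnegative matrix on a countable set. Let $v(t)$, $t\ge0$, be vectors with finite nonnegative entries, measurable in $t$. If $v(t)=v(0)+\int_0^tMv(s)\,ds$ for all $t$, then $v(t)=\sum_{k\ge0}t^kM^kv(0)/k!$.*

*Proof.* Iterating the equation, with Tonelli's theorem, gives
$$v(t)=\sum_{k=0}^n\frac{t^k}{k!}M^kv(0)+R_n(t),\qquad R_n(t)=\int_0^t\frac{(t-s)^n}{n!}M^{n+1}v(s)\,ds .$$
Since $t-s\le\frac12(2t-s)$, we have entrywise
$$0\le R_n(t)\le2^{-n}R_n(2t)\le2^{-n}v(2t)\longrightarrow0.\qquad\square$$

Fix the total number of dual particles, which the dual chain conserves. Its total jump rate is then bounded by some $\lambda$. Thus $M=\hat L+\lambda I$ is nonnegative, and the dual transition matrix is $e^{-\lambda t}e^{tM}$.

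Put $v(t,\xi)=e^{\lambda t}\,\mathbb E D_\xi(x(t))$. By Step 2 and Tonelli's theorem, (2) for the functions $f=D_\xi$ is equivalent to
$$v(t)=v(0)+\int_0^tMv(s)\,ds,\qquad v<\infty .$$
The lemma gives $v(t)=e^{tM}v(0)$, which is (3).

Conversely, if (3) holds, termwise integration of the exponential series gives this integral equation. The $D_\xi$ span the polynomial functions on the state space, so (2) follows. $\blacksquare$

**Remark.** The calculation (7) remains valid for any positive functions $a_i$, if $A_i$ is defined by $A_ip_k=a_i(k)p_k$ and $W$ is changed accordingly. It also holds for each directed edge separately. It therefore does not depend on $SU(2)$ or $SU(1,1)$ symmetry, even implicitly.

## 4. The hidden symmetries

Put $N=X\partial$ and $B=A\partial$. For KMP, use the operators of the energy model. By (4),
$$Np_k=kp_k,\qquad Bp_k=k\big(\alpha+\sigma(k-1)\big)p_{k-1},$$
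and so
$$[N,X]=X,\qquad[N,B]=-B,\qquad[B,X]=\alpha+2\sigma N .$$

In the energy model with $(\alpha,\sigma)=(m,2)$, the $SU(1,1)$ generators $K^+,K^-,K^0$ of [1] are $X/2$, $B$ and $N+m/4$.

In the exclusion case, $X,N,B$ preserve the span of the $p_k$ with $k>\alpha$. They therefore act on functions on $\{0,\dots,\alpha\}$. The $SU(2)$ generators of [1], acting on functions, send $f$ to
$$xf(x-1),\qquad (x-\alpha/2)f(x),\qquad(\alpha-x)f(x+1).$$
These operators are $X$, $X+N-\alpha/2$ and $B-X-2N+\alpha$.

The following is thus the symmetry statement of [1].

**Theorem 2.** *In all three models, $L_{ij}$ commutes with $X_i+X_j$, $N_i+N_j$ and $B_i+B_j$ on polynomial functions of $(x_i,x_j)$.*

*Proof.* By (4), $[\partial,X]=1$. So $X_i+X_j$ commutes with $\partial_i-\partial_j$, and hence with the operator $L_{ij}$ in (1). It commutes with $T_{ij}$ because $T_{ij}$ conserves $x_i+x_j$. The operator $N_i+N_j$ commutes with $L_{ij}$ because (7) and (8) preserve $\xi_i+\xi_j$.

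Now declare the $P_\xi$, for dual states $\xi$ supported on $\{i,j\}$, to be orthogonal with
$$\|P_\xi\|^2=\xi_i!\,\xi_j!\,W(\xi).$$
Then $X^*=B$, while $N$ and $A$ are diagonal. Hence
$$G_{ij}+G_{ji}=X_jB_i+X_iB_j-A_jN_i-A_iN_j$$
is symmetric. So is $T_{ij}$: by (8), $\langle T_{ij}P_\xi,P_\zeta\rangle$ equals $\kappa_n\,n!\,W(\xi)W(\zeta)$ when $\xi$ and $\zeta$ both have $n$ particles, and is zero otherwise.

Taking adjoints in $[L_{ij},X_i+X_j]=0$ gives $[L_{ij},B_i+B_j]=0$. $\blacksquare$

## 5. The matrix correspondence

In this section $L$ and $\hat L$ are arbitrary generator matrices. As in [1], products of infinite matrices are understood to exist and to associate. Let
$$H(E,F)=\{Y:EY=YF\}.$$
The symmetries of $L$ form $H(L,L)$, and the duality functions form $H(L,\hat L^T)$.

**Proposition 3.**

1. *Let $\hat L^T=Q\hat LQ^{-1}$, $C\in H(L,\hat L)$ and $\tilde C\in H(\hat L,L)$. If $Y$ is a symmetry of $L$, then $YCQ^{-1}$ is a duality function. If $D$ is a duality function, then $DQ\tilde C$ is a symmetry of $L$.*
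2. *Let $L^T=QLQ^{-1}$, $C\in H(L^T,\hat L^T)$ and $\tilde C\in H(\hat L^T,L^T)$. If $Y$ is a symmetry of $L^T$, then $Q^{-1}YC$ is a duality function. If $D$ is a duality function, then $QD\tilde C$ is a symmetry of $L^T$.*

*Proof.* If $EY=YF$ and $FZ=ZK$, then $EYZ=YZK$. Thus $H(E,F)H(F,K)\subset H(E,K)$. Apply this twice to each of the four products. $\blacksquare$

This is Theorem 2.10 of [1]. Its Theorem 2.6 is the case $\hat L=L$, $C=\tilde C=I$.

## 6. Comparison with the statements in [1]

### Parameters

Let $p$ be the symmetric kernel of [1], where generators are summed over ordered pairs of sites. Take $c_{ii^*}=0$ off the boundary, and everywhere for closed systems.

| Result in [1] | Model | $(\alpha,\sigma)$ | $c_{ij}$ | $(c_{ii^*},\theta_i)$ on the boundary |
|---|---|---|---|---|
| Theorems 4.2(b), 4.5, 4.6 | particle | (site capacity, $-1$) | $p(i,j)$ | $(1,\rho_i)$ |
| §3.3 | particle | $(1,2)$ | $2$ | none |
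| §3.4 | particle | $(1,0)$ | $1$ | none |
| Theorems 6.2, 6.8 | energy | $(m,2)$ | $4p(i,j)$ | $(2,T_i)$ |
| §3.5; Theorem 6.7(3) | energy | $(1,0)$ | $1$; $4p(i,j)$ | none |
| Theorem 6.6 | KMP | $(m,2)$ | $2p(i,j)$ | none |

In the exclusion case, $p_k(x)/w(k)=\binom xk/\binom\alpha k$. For $(\alpha,\sigma)=(m,2)$, we have $w(k)=2^k\Gamma(m/2+k)/\Gamma(m/2)$. So $D$ is the duality function of [1], up to the conserved factor $2^{\xi_1+\xi_2}$ in §3.3.

The momentum duality of [1, §5] is also included. By the chain rule, $(y_i\partial_{y_j}-y_j\partial_{y_i})^2$ acts on functions of the squares $x_i=y_i^2$ as $2L_{ij}$, with $(\alpha,\sigma)=(1,2)$.

In [1], the dual KMP update is defined as the stationary law of the two-site dual chain. Our update has weights proportional to $\pi(k,l)=w(k)w(l)/(k!\,l!)$. It is that stationary law, because
$$\pi(k,l)\,k(\alpha+\sigma l)=\pi(k-1,l+1)\,(l+1)\big(\alpha+\sigma(k-1)\big).$$
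The arXiv text of [1] has two misprints here. The dual KMP generator lacks the factor $p(i,j)$, and the numerator in Lemma 6.5 should be $(N-\Delta+2)(N+\Delta-2+m)$.

### Dynkin's formula

Like [1], Theorem 1 takes the process as given. Its converse shows that (2) excludes no process for which the duality holds with finite values. Formula (2) also holds for the usual constructions.

* **Exclusion on any $S$.** Local functions lie in the domain of the Feller generator [13, Chapter I], which gives (2).

* **Any of the models on finite $S$.** Let $g_n=(1+\sum_ix_i)^n$. The bulk conserves $g_n$ and the reservoirs do not raise degrees, so $Lg_n\le C_ng_n$. Stop the process on leaving a large bounded set. Gronwall's inequality bounds all its moments on bounded time intervals, uniformly in that set. Uniform integrability then removes the stopping from Dynkin's formula.

* **Infinite-volume limits, with $x$ and $\theta$ bounded.** Activate only the edges and reservoirs in a finite subset of $S$. Theorem 1 bounds each moment of $x_i(t)$ uniformly in $i$, $t$ and the subset. Moreover, $Lf$ is a combination, with summable weights, of polynomials whose degrees, coefficients and numbers of variables are bounded. By uniform integrability and dominated convergence, (2) holds for any process whose fixed-time laws are limits of these finite-volume laws as the subsets increase to $S$.
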